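\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OM}{\Omega}
\newcommand{\Gam}{\varGamma}
\newcommand{\sph}{{\mathbb S^1}}
\newcommand{\del}{\partial}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\btheta}{{\boldsymbol\theta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[A short proof for the attenuated momenta ray transform]
{A short proof of the stable inversion of the attenuated momenta ray transform in the plane}
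\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujiwara, Omogbhe, Sadiq and Tamasan that a real symmetric $m$-tensor in the disc is stably and constructively determined by its attenuated moments of orders $0,\dots,m$. After subtracting an explicit source with the same moments, one is left with a single transport equation whose solution has compact support. We solve it by dividing by its symbol. The resulting stability estimate needs half a derivative less in each variable. The original statement also asserts that the data lie in a mixed Sobolev space. We show by an example that this clause is false, and we prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the recovery of a real symmetric $m$-tensor field $\bbf$ in the unit disc from its first $m+1$ attenuated moments along lines. Ray transforms of tensors model Doppler measurements of flows \cite{sparr} and linearized travel times \cite{sharafutdinov}. Without attenuation the zeroth moment does not see potential fields, and the higher moments are one way of supplying the missing information.

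For zero attenuation, uniqueness is due to Sharafutdinov \cite{sharafutdinov}. Inversion formulas and stability estimates can be found in \cite{KMSS,denisiuk,JKKS}, and a recent treatment of planar $2$-tensors in \cite{KMS}. For smooth fields and attenuations on simple surfaces, Krishnan, Mishra and Monard \cite{KMM} obtain uniqueness and a reconstruction by induction on $m$. They solve an attenuated tensor tomography problem at each step, and do not give a stability estimate.

The result which concerns us is the reconstruction with stability estimate of Fujiwara, Omogbhe, Sadiq and Tamasan \cite[Theorem 2.1]{FOST}. They write the problem as a system of $m+1$ transport equations and extend Bukhgeim's theory of $A$-analytic maps \cite{bukhgeim} to it. Their proof combines an energy estimate from \cite{FST}, a bootstrap in a scale of weighted norms, bounds for the traces of higher derivatives, a Pompeiu formula, and two inductions through the system. The later work \cite{BS} relies on the same estimates.

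Most of this machinery serves to handle the boundary values, and we remove them at the outset. On each chord we write down a source $E$ with the measured moments. It need not come from a tensor. The difference between the true source and $E$ has vanishing moments, so its $(m+1)$-fold primitive along lines is supported in the disc. The Fourier transform and one binomial series then give both the reconstruction and the estimate. All orders $m$, with or without attenuation, are treated together. Apart from standard facts on Sobolev and H\"older spaces, we quote only Hardy's inequalities and Bernstein's theorem on Fourier series.

Several of the ideas are borrowed. That the non-positive angular modes of the last solution in the system are determined by the data is the main observation of \cite{FOST}, where a discrete Hardy inequality is also used. Integrating factors without negative modes, and their combination with complex conjugation, are the standard treatment of attenuation; see \cite{ABK,finch,SU,KMM}. The damping in Lemma \ref{lem:transport} is a form of Novikov's complexification of the direction \cite{novikov}, and for $m=0$ the series there consists of iterated Beurling transforms, as in \cite{PSU}. Symmetries of ray data on the Fourier lattice of the torus are used in \cite{ST}.

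\section{Statement of the main result}\label{sec:result}

Let $\OM\subset\BR^2=\BC$ be the open unit disc and $\Gam$ its boundary. We write $\btheta=e^{\ii\theta}\in\sph$ and $x^\perp=\ii x$. The space $H^s_0(\mathbf S^m;\OM)$ consists of the symmetric $m$-tensors with components in the closure of $C_c^\infty(\OM)$ in $H^s(\OM)$. The tensor $\bbf$ and the attenuation $a$ are real valued, and are set equal to zero outside $\OM$. Put
\[
F(x,\btheta)=f_{i_1\cdots i_m}(x)\,\theta^{i_1}\cdots\theta^{i_m},
\qquad
W(x,\btheta)=\exp\Big(-\int_0^\infty a(x+t\btheta)\,dt\Big).
\]
The attenuated moments of $\bbf$ are the following functions on the torus $\Gam\times\sph$:
\begin{equation}\label{eq:moments}
I_a^k\bbf(x,\btheta)=\int_{\BR}t^k\,(WF)\big((x\cdot\btheta^\perp)\btheta^\perp+t\btheta,\btheta\big)\,dt,
\qquad 0\le k\le m .
\end{equation}
A symmetric tensor is linearly determined by its homogeneous polynomial. Hence $F$ determines $\bbf$, and their $L^2$ norms are comparable.

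For $Y=\OM$ or $Y=\Gam$, we expand functions on $Y\times\sph$ in angular modes, $u=\sum_n u_n(x)e^{\ii n\theta}$. We denote the norm of $H^p(\sph;H^q(Y))$ and the projection on the non-positive modes by
\[
\norm{u}_{p,q}^2=\sum_{n\in\BZ}(1+|n|)^{2p}\norm{u_n}^2_{H^q(Y)},
\qquad
Pu=\sum_{n\le0}u_ne^{\ii n\theta}.
\]
In \cite{FOST} the norm is summed over $n\le0$ only, which is equivalent for real $u$. The constants implicit in $\lesssim$ and $\approx$ depend only on $m$ and $a$.

\begin{theorem}\label{thm:main}
Let $m\ge1$, and let $a\in C^{m+1,\mu}(\ol\OM)$, $\mu>1/2$, and $\bbf\in H_0^{m+\frac32}(\mathbf S^m;\OM)$ be real valued.
\begin{itemize}
\item[(i)] The tensor $\bbf$ is recovered from $I_a^0\bbf,\dots,I_a^m\bbf$ by the explicit formulas of Section \ref{sec:reconstruct}, and
\begin{equation}\label{eq:stability}
\norm{\bbf}^2_{L^2(\OM)}\lesssim\sum_{k=0}^m\norm{I_a^k\bbf}^2_{m+1,k}
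\le\sum_{k=0}^m\norm{I_a^k\bbf}^2_{m+\frac32,k+\frac12}.
\end{equation}
\item[(ii)] $I_a^k\bbf\in H^{m+\frac32}(\Gam\times\sph)$ for $0\le k\le m$.
\end{itemize}
\end{theorem}

The hypotheses are those of \cite[Theorem 2.1]{FOST}, and the bound by the last sum in \eqref{eq:stability} is the estimate stated there. In place of (ii), that theorem asserts that $I_a^k\bbf\in H^{m+\frac32}(\sph;H^{m+\frac12}(\Gam))$. Part (ii), proved in Appendix \ref{app}, gives this regularity in each variable separately. The joint regularity is false in general.

\begin{example}\label{ex}
Let $a=0$ and $\bbf(x)=(\frac14-|x|^2)_+^{m+2}\,(x^\perp)^{\otimes m}$, which lies in $H_0^{m+2}(\mathbf S^m;\OM)$. Since $x^\perp\cdot\btheta=-x\cdot\btheta^\perp$ is constant along each line,
\[
I_0^0\bbf(e^{\ii\beta},\btheta)=\gamma(\beta-\theta),
\qquad
\gamma(\alpha)=c\,\sin^m\!\alpha\,\big(\tfrac14-\sin^2\alpha\big)_+^{m+\frac52},\quad c\ne0 .
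\]
Thus $\|I_0^0\bbf\|_{m+\frac32,m+\frac12}\approx\norm{\gamma}_{H^{2m+2}}$. This is infinite, because $m+3\le 2m+2$ and $\gamma^{(m+3)}$ grows like $(\frac\pi6-\alpha)^{-1/2}$ as $\alpha\uparrow\frac\pi6$.
\end{example}

Accordingly, we allow the sums in \eqref{eq:stability} to be infinite. The reconstruction is valid whether they are finite or not.

We now define the source to be subtracted. With $J=(-\frac\pi2,\frac\pi2)$, parametrize the chords of direction $\btheta$ by
\begin{equation}\label{eq:coord}
x=\Phi(\alpha,\tau,\theta)=\sin\alpha\,\btheta^\perp+\tau\rho\,\btheta,
\qquad \rho=\cos\alpha,\quad\alpha\in J,\quad|\tau|<1 .
\end{equation}
Then $(\alpha,\tau,\theta)$ are coordinates on $\OM\times\sph$, with $dx\,d\theta=\rho^2\,d\alpha\,d\tau\,d\theta$. In these coordinates
\begin{gather}
W=\exp\Big(-\rho\int_\tau^1a(\Phi(\alpha,\sigma,\theta))\,d\sigma\Big),\label{eq:W}\\
g^k(\alpha,\theta):=I_a^k\bbf(e^{\ii(\theta+\alpha)},\btheta)
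=\rho^{k+1}\int_{-1}^1\tau^k\,WF\,d\tau .\label{eq:g}
\end{gather}
By Sobolev embedding, $\bbf\in C^m(\ol\OM)$ and its derivatives up to order $m$ vanish on $\Gam$. Since $1-|\Phi|^2\le\rho^2$, it follows that
\begin{equation}\label{eq:flat}
F=O(\rho^{2m}),\qquad g^k=O(\rho^{2m+k+1}),
\end{equation}
uniformly in the other variables. Let $\phi_0,\dots,\phi_m$ be the real polynomials of degree at most $m$ with $\int_{-1}^1\tau^j\phi_k\,d\tau=\delta_{jk}$ for $0\le j,k\le m$, and set
\begin{equation}\label{eq:E}
E=W^{-1}\sum_{k=0}^m\rho^{-k-1}\phi_k(\tau)\,g^k(\alpha,\theta)\quad\text{on }\OM\times\sph .
\end{equation}
This function is real, bounded, and known from the data. By \eqref{eq:g}, on every chord
\begin{equation}\label{eq:vanish}
\int_{-1}^1\tau^j\,W(F-E)\,d\tau=0,\qquad 0\le j\le m .
\end{equation}

\section{A priori estimates for the iterated transport equation and its source}

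Write $X=\btheta\cdot\nabla=e^{-\ii\theta}\dba+e^{\ii\theta}\del$, and let $\hat v(\xi,\btheta)=\int e^{-\ii x\cdot\xi}v(x,\btheta)\,dx$, where $\xi$ is also viewed as a complex number. We use Hardy's inequalities in the forms
\begin{align}
\sum_{n\ge1}\Big(\sum_{l\ge n}c_l\Big)^2&\le4\sum_{l\ge1}l^2c_l^2,&&c_l\ge0,\label{eq:hardy1}\\
\|\rho^{-j}y\|_{L^2(J)}&\le C_j\|y^{(j)}\|_{L^2(J)},&&y\in H_0^j(J).\label{eq:hardy2}
\end{align}
The first is \cite[Theorem 331]{HLP}. The second is \cite[Theorem 330]{HLP}, applied $j$ times on each half of $J$.

\begin{lemma}\label{lem:transport}
Let $v,w$ be bounded measurable functions on $\BR^2\times\sph$ which vanish for $x\notin\OM$. Suppose that $X^{m+1}v=w$ in the sense of distributions on $\BR^2$, for each $\btheta$. Then, for $n\ge0$ and $\xi\ne0$,
\begin{equation}\label{eq:series}
\hat v_{-n}(\xi)=\Big(\frac{2}{\ii\xi}\Big)^{m+1}\lim_{r\uparrow1}\sum_{j=0}^\infty\binom{m+j}{m}\Big(-r\,\frac{\ol\xi}{\xi}\Big)^j\,\hat w_{-n-m-1-2j}(\xi).
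\end{equation}
Moreover,
\begin{equation}\label{eq:apriori}
\norm{Pv}^2_{0,m+1}\lesssim\sum_{l>m}l^{2m+2}\norm{w_{-l}}^2_{L^2(\OM)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\neq0$ and put $\omega=e^{2\ii\theta}\,\ol\xi/\xi$, so that $\xi\cdot\btheta=\frac12\xi e^{-\ii\theta}(1+\omega)$. From $(\ii\,\xi\cdot\btheta)^{m+1}\hat v=\hat w$ and the binomial series we get, for $0<r<1$,
\[
\Big(\frac{1+\omega}{1+r\omega}\Big)^{m+1}\hat v
=\Big(\frac{2e^{\ii\theta}}{\ii\xi}\Big)^{m+1}\sum_{j=0}^\infty\binom{m+j}{m}(-r\omega)^j\,\hat w .
\]
The fraction on the left has modulus at most $2$, and it tends to $1$ for almost every $\theta$ as $r\uparrow1$. Taking the mode $-n$ of both sides gives \eqref{eq:series} by dominated convergence.

For $l=n+m+1+2j$ we have $\binom{m+j}{m}\le l^m$. Hence
\[
|\xi|^{m+1}|\hat v_{-n}(\xi)|\le2^{m+1}\sum_{l>n+m}l^m|\hat w_{-l}(\xi)| .
\]
Square, sum over $n\ge0$ using \eqref{eq:hardy1}, and integrate in $\xi$. This bounds the $x$-derivatives of $Pv$ of order $m+1$. Since $Pv$ is supported in $\ol\OM$, Poincar\'e's inequality bounds those of lower order.
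\end{proof}

The right side of \eqref{eq:apriori} involves only angular derivatives. For the source $E$, these are controlled by the data.

\begin{prop}\label{prop:E}
The function in \eqref{eq:E} satisfies
$\displaystyle\norm{E}_{m+1,0}\lesssim\sum_{k=0}^m\norm{I_a^k\bbf}_{m+1,k}$.
\end{prop}

\begin{proof}
Fix $k$, and write $g=g^k$, $N=m+k+1$ and $M=\|I_a^k\bbf\|_{m+1,k}$. We may assume that $M<\infty$.

The function $g=\sum c_{l,n}e^{\ii l\theta+\ii n\alpha}$ is defined on the whole torus, and
\[
I_a^k\bbf(e^{\ii\beta},\btheta)=\sum_{l,n}c_{l,n}\,e^{\ii(l-n)\theta+\ii n\beta}.
\]
The two ends of a chord carry the same datum, so $g(\pi-\alpha,\theta)=g(\alpha,\theta)$ and $|c_{l,-n}|=|c_{l,n}|$. Since $\max(|l-n|,|l+n|)=|l|+|n|$, we obtain
\begin{equation}\label{eq:lattice}
M^2\approx\sum_{l,n}(1+|l|+|n|)^{2m+2}(1+|n|)^{2k}|c_{l,n}|^2 .
\end{equation}
In particular each angular mode $g_l(\alpha)$ is in $H^N(J)$. It is $O(\rho^N)$ by \eqref{eq:flat}, so it is in $H^N_0(J)$. Apply \eqref{eq:hardy2} to $l^q\del_\alpha^pg_l$ with $j=N-p-q$, and sum the squares over $l$. Together with \eqref{eq:lattice} this gives
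\begin{equation}\label{eq:weighted}
\big\|\rho^{p+q-N}\del_\alpha^p\del_\theta^qg\big\|_{L^2(J\times\sph)}
\lesssim\big\|\del_\alpha^{N-q}\del_\theta^qg\big\|_{L^2(J\times\sph)}\lesssim M,
\qquad p+q\le m+1 .
\end{equation}

The $k$-th term of $E$ is $E^k=b\,\rho^{-k-1}g$, where $b=\phi_k/W$ is of class $C^{m+1}$ on $\ol J\times[-1,1]\times\sph$ by \eqref{eq:W}. Differentiating $\sin\alpha=x\cdot\btheta^\perp$ and $\tau\rho=x\cdot\btheta$ shows that the derivative in $\theta$ at fixed $x$ is
\[
V=\del_\theta-\tau\,\del_\alpha+\rho^{-1}(1-\tau^2)\sin\alpha\;\del_\tau .
\]
Each application of $V$ to $E^k$ either differentiates $g$, which does not depend on $\tau$, or costs at most one factor $\rho^{-1}$. Therefore
\[
\rho\,|V^jE^k|\lesssim\sum_{p+q\le m+1}\rho^{p+q-N}\,|\del_\alpha^p\del_\theta^qg|,\qquad 0\le j\le m+1 .
\]
As $dx\,d\theta=\rho^2\,d\alpha\,d\tau\,d\theta$, the bound \eqref{eq:weighted} yields $\|E^k\|_{m+1,0}\lesssim M$.
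\end{proof}

\section{Proof of Theorem \ref{thm:main}(i)}

The attenuation is removed by the classical integrating factor; see \cite{ABK,finch}. We include its construction, with the regularity that we need.

\begin{lemma}\label{lem:h}
There is a function $h\in C^{m+1}(\ol\OM\times\sph)$, with only positive angular modes, such that $Xh=a$ in $\OM$.
\end{lemma}

\begin{proof}
We may assume $\mu<1$. Extend $a|_{\ol\OM}$ to $\tilde a\in C_c^{m+1,\mu}(\BR^2)$, and set
\begin{equation}\label{eq:h}
D(x,\btheta)=\int_0^\infty\tilde a(x-t\btheta)\,dt,\qquad
h=2\sum_{n>0,\ n\text{ odd}}D_n(x)\,e^{\ii n\theta}.
\end{equation}
The derivatives of $D$ up to order $m+1$ are $\mu$-H\"older in $\theta$, uniformly for $x\in\ol\OM$. Bernstein's estimate
\[
\sum_{2^j\le|n|<2^{j+1}}|y_n|\le C\,2^{j(\frac12-\mu)}\norm{y}_{C^{0,\mu}(\sph)}
\]
(see \cite[Section I.6.3]{katznelson}) therefore shows that the series for $h$ converges in $C^{m+1}(\ol\OM\times\sph)$.

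The equation $XD=\tilde a$ gives $\dba D_{n+1}+\del D_{n-1}=0$ for $n\ne0$, whence $Xh=2\dba D_1$. In polar coordinates one sees that $2D_1=\tilde a*\frac1{\pi z}$, and $\frac1{\pi z}$ is a fundamental solution of $\dba$.
\end{proof}

Let $w=e^h(F-E)$ in $\OM$ and $w=0$ outside, and let
\begin{equation}\label{eq:v}
v(x,\btheta)=\int_0^\infty\frac{t^m}{m!}\,w(x-t\btheta,\btheta)\,dt,
\qquad\text{so that}\quad X^{m+1}v=w\ \text{ in }\BR^2 .
\end{equation}
Both $e^h$ and $W$ solve $X\psi=a\psi$ in $\OM$, so $e^h/W$ is constant on each chord. We record three facts.

\begin{itemize}
\item[(a)] \emph{$v$ vanishes for $x\notin\OM$.} For such $x$, the half-line in \eqref{eq:v} either misses $\OM$ or contains a whole chord. In the second case the integral is zero by \eqref{eq:vanish}.

\item[(b)] \emph{$u:=e^{-h}v$ is real in $\OM$.} Indeed,
\[
u(x,\btheta)=\frac1{W(x,\btheta)}\int_0^\infty\frac{t^m}{m!}\,\big[W(F-E)\big](x-t\btheta,\btheta)\,dt,
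\]
with $E$ extended by zero.

\item[(c)] \emph{$w_{-l}=-(e^hE)_{-l}$ for $l>m$.} This holds because $e^h$ has no negative modes and $F$ has no modes below $-m$.
\end{itemize}

\subsection{The reconstruction method}\label{sec:reconstruct}
Compute $E$ by \eqref{eq:E} and $h$ by \eqref{eq:h}. Note that multiplication by $e^{\pm h}\in C^{m+1}(\ol\OM\times\sph)$ is bounded in both $\norm{\cdot}_{m+1,0}$ and $\norm{\cdot}_{0,m+1}$.

\begin{itemize}
\item \underline{Step I: the recovery of $Pv$.}
By (a), Lemma \ref{lem:transport} applies to $v$ and $w$. Formula \eqref{eq:series} contains only the modes $w_{-l}$ with $l>m$, which are known by (c). It thus gives $Pv$, and by \eqref{eq:apriori}
\[
\norm{Pv}_{0,m+1}\lesssim\|e^hE\|_{m+1,0}\lesssim\norm{E}_{m+1,0}.
\]

\item \underline{Step II: the recovery of $u$.}
The function $e^{-h}(v-Pv)$ has only positive modes, and $u$ is real by (b). Hence
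\[
Pu=P\big(e^{-h}Pv\big),\qquad u=2\re Pu-(Pu)_0 ,
\]
and $\norm{u}_{0,m+1}\lesssim\norm{Pv}_{0,m+1}$.

\item \underline{Step III: the recovery of $\bbf$.}
Since $e^{-h}Xe^h=X+a$, the equation in \eqref{eq:v} reads
\[
F=E+(X+a)^{m+1}u\qquad\text{in }\OM\times\sph .
\]
This determines $F$, and with it $\bbf$.
\end{itemize}

The three steps and Proposition \ref{prop:E} give
\[
\norm{\bbf}_{L^2(\OM)}\lesssim\norm{E}_{0,0}+\norm{u}_{0,m+1}\lesssim\norm{E}_{m+1,0}
\lesssim\sum_{k=0}^m\norm{I_a^k\bbf}_{m+1,k},
\]
which proves \eqref{eq:stability}. \qed

\section{Conclusion}

Subtracting the source \eqref{eq:E} turns the inversion of the attenuated momenta ray transform into one constant coefficient equation with a compactly supported solution, so no boundary value problem has to be solved. The tensor structure enters only through the facts that $F$ is real and has degree at most $m$ in the angle. The smoothness of $\bbf$ enters part (i) only through \eqref{eq:flat}, and the reconstruction formulas hold for every bounded $\bbf$. We do not claim that the exponents in \eqref{eq:stability} are optimal.

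\appendix

\section{Proof of Theorem \ref{thm:main}(ii)}\label{app}

Let $s=m+\frac32$. We must show that $g^k\in H^s$ on the torus. In this appendix $\alpha$ runs over the whole circle, and $\rho=\cos\alpha$ takes both signs. The map $\Phi$ is then smooth from $Q=\sph\times[-1,1]\times\sph$ to $\ol\OM$, and \eqref{eq:W} defines a function $W\in C^{m+1,\mu}(Q)$. Let $y(\alpha,\theta)$ be the last expression in \eqref{eq:g}, for all $\alpha$. If $\chi$ is the indicator function of $\{\alpha\in J\}$, then
\[
g^k(\alpha,\theta)=(\chi y)(\alpha,\theta)+(\chi y)(\pi-\alpha,\theta).
\]
It therefore suffices to prove that $\chi y\in H^s$.

We first show that $y\in H^s$. The operator $T\psi=\rho\,(\psi\circ\Phi)$ is bounded from $L^2(\OM)$ to $L^2(Q)$, because the Jacobian in \eqref{eq:coord} is $\rho^2$. For a smooth real periodic function $z(\alpha)$, integrating the derivative of $z^2\sin\alpha\cos\alpha$ gives
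\[
\int_0^{2\pi}z^2\,d\alpha=2\int_0^{2\pi}\rho z\,(z\cos\alpha+z'\sin\alpha)\,d\alpha,
\qquad\text{so}\quad\norm{z}_{L^2}\le2\norm{\rho z}_{L^2}+2\norm{\rho z'}_{L^2}.
\]
Hence $\norm{\psi\circ\Phi}_{L^2(Q)}\lesssim\norm{\psi}_{H^1(\OM)}$. By the Leibniz rule $T$ is bounded from $H^{m+2}(\OM)$ to $H^{m+2}(Q)$, and by interpolation from $H^s(\OM)$ to $H^s(Q)$. Since $m+1+\mu>s$, multiplication by $W$ preserves $H^s(Q)$ \cite[Theorem 1.4.1.1]{grisvard}. Integration in $\tau$ now gives $y\in H^s$.

Multiplication by $\chi$ does not affect the regularity in $\theta$. Let $\Delta_\eta$ denote the difference of order $m+2$ and step $\eta$ in the variable $\alpha$. By Parseval's identity, a function $z\in L^2$ on the torus has $s$ derivatives in $\alpha$ in $L^2$ if and only if
\[
\int_0^1\eta^{-1-2s}\norm{\Delta_\eta z}_{L^2}^2\,d\eta<\infty .
\]
As in \eqref{eq:flat}, $y=O(|\rho|^{2m+1})=O(|\rho|^s)$. The function $\Delta_\eta(\chi y)-\chi\Delta_\eta y$ vanishes unless $\alpha$ is within $(m+2)\eta$ of $\pm\frac\pi2$, and there it is $O(\eta^s)$. Its squared norm is thus $O(\eta^{2s+1})$. The integral above is finite for $z=y$, hence also for $z=\chi y$. \qed

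\medskip
This proof does not link the smoothness index to the order of the tensor. For $a\in C^{2m+2,\mu}(\ol\OM)$ and $\bbf\in H_0^{2m+\frac52}(\mathbf S^m;\OM)$ it gives $I_a^k\bbf\in H^{2m+\frac52}(\Gam\times\sph)$. Under these stronger hypotheses the mixed regularity asserted in \cite{FOST} does hold.

\end{document}
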